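\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UUU}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\OPTDISLP}{\mathrm{OPT}^{\mathrm{DIS}}_{\mathrm{LP}}}
\newcommand{\cov}{\mathrm{cov}}

\title{A Simpler Reduction from Maximum Coverage\\ to Discrete Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{weighted maximum coverage} problem, we choose objects within a weight budget so as to cover as many input points as possible. Bhore, Chan, and Manurangsi (2026) showed that an LP-relative $C$-approximation algorithm for \emph{discrete independent set} yields approximation factor $1-1/e+\Omega(1/C^2)$ for this problem. Consequently, the factor $1-1/e$ can be beaten for pseudodisks, fat rectangles, and every other family with linear 2-shallow cell complexity.

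We give a self-contained proof of their theorem in about one page. It analyzes one greedy loop in place of three separate solutions, and it needs no rounding procedure for the coverage LP. The same proof gives the stronger factor $1-1/e+1/(40C)$.
\end{abstract}

\section{Introduction}

Given a set $P$ of points, a set $S$ of objects, and an integer $k$, the \emph{max coverage} problem asks for $k$ objects that together contain the most points. In the \emph{weighted} version, a budget on the total weight of the objects replaces the bound $k$. Both versions have $(1-1/e)$-approximation algorithms~\cite{AgeevS04,KhullerMN99}, and for arbitrary set systems any better constant is NP-hard to achieve~\cite{Feige98}.

Bhore, Chan, and Manurangsi~\cite{BCM26} recently passed this threshold for many geometric families. Their main theorem is a reduction to \emph{discrete independent set} (DIS), the problem of finding a heaviest set of objects no two of which share an input point. This paper concerns the proof of that theorem:

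\begin{quote}
\emph{Can a single greedy process, with a single analysis, turn an algorithm for discrete independent set into an advantage over $1-1/e$?}
\end{quote}

\paragraph{Prior work on geometric set cover and discrete independent set.}
Chan, Grant, K\"onemann, and Sharpe~\cite{ChanGKS12}, extending work of Varadarajan~\cite{Varadarajan10}, introduced shallow cell complexity as a combinatorial condition under which the weighted set cover LP can be rounded well. For DIS, Chan and Har-Peled~\cite{ChanH12} rounded the LP with a constant-factor loss when the objects have linear union complexity. It was observed in~\cite{BCM26} that linear 2-shallow cell complexity is enough for their argument.

\paragraph{Prior work on geometric max coverage.}
Approximation schemes are known for bounded VC dimension and small $k$~\cite{BadanidiyuruKL12}, and, by local search, for unweighted disks and related families~\cite{ChaplickDRS18}. The reduction in~\cite{BCM26} allows weights and arbitrary budgets. To our knowledge, the original proof is the only one so far. It solves the coverage LP and then distinguishes three situations:
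\begin{itemize}
\item \emph{Many points are fractionally covered more than twice.} Then the rounding procedure of Doerr, K\"unnemann, and Wahlstr\"om~\cite{DoerrKW10} beats $1-1/e$.
\item \emph{Greedy covers many points before it first slows down to nearly its guaranteed rate.} Then greedy beats $1-1/e$.
\item \emph{Neither happens.} Then both sets of points are charged as error terms, and the objects are classified as good or bad. An averaging argument shows that the good objects carry much of the LP weight. Greedy, restarted from an independent set of good objects, beats $1-1/e$.
\end{itemize}

\paragraph{Main new result.}
We prove the theorem with one loop (Theorem~\ref{thm:main}). Each round adds either one object or one independent set, and a single inequality bounds the progress of all rounds. The coverage LP is never rounded, and there are no exceptional points or objects to account for. The advantage over $1-1/e$ also improves from $\Omega(1/C^2)$ to $1/(40C)$, under the same hypothesis.

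The simplification comes from the choice of the DIS instance. We remove the budget constraint from the coverage LP and instead charge a price $\lambda$ per unit of weight. At an optimum, consider the points that are fractionally covered at most once. On these points the solution is a fractional independent set \emph{by definition}. Every object $s$ that it uses contains at least $\lambda w_s$ of these points \emph{by optimality}, where $w_s$ is the weight of $s$. So any independent set found in this instance has good coverage.

Two ideas are taken from~\cite{BCM26}: testing whether greedy exceeds its guaranteed rate by a factor $1+\delta$, and gaining a second-order term from an independent set of objects that nearly attain this rate. Comparing greedy with the LP value is standard (see, e.g.,~\cite{ChekuriQZ19}). So is replacing a constraint by a price, that is, Lagrangian relaxation (see~\cite{KonemannPS11,Mestre08} for its use in partial cover).

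\section{Preliminaries}

Throughout, $\SSS$ is a class of objects over a universe $\UUU$. An instance consists of finite sets $S\subseteq\SSS$ and $P\subseteq\UUU$ and rational weights $w_s>0$ for $s\in S$. For $R\subseteq S$, $x\in[0,1]^S$, $p\in P$, and $U\subseteq P$, write
\[
w(R)=\sum_{s\in R}w_s,\qquad w(x)=\sum_{s\in S}w_sx_s,\qquad
z_p(x)=\sum_{s\in S:\,p\in s}x_s,\qquad
\cov_U(x)=\sum_{p\in U}\min\{1,z_p(x)\}.
\]

\begin{definition}
A set $I\subseteq S$ is \emph{independent} for $P$ if no point of $P$ lies in two objects of $I$. The \emph{max-weight DIS} problem is to maximize $w(I)$ over such sets. Its LP value is
\[
\OPTDISLP=\max\{w(x):\ x\in[0,1]^S,\ z_p(x)\le 1\text{ for all }p\in P\}.
\]
An \emph{LP-relative $C$-approximation algorithm} for DIS on $\SSS$, where $C\ge1$, is a polynomial-time algorithm that returns an independent set of weight at least $\OPTDISLP/C$ on every instance.
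\end{definition}

The next definition and lemma are needed only for the geometric consequences, and not for the reduction.

\begin{definition}
The class $\SSS$ has \emph{2-shallow cell complexity} at most $cn$ if, among any $n$ of its objects, at most $cn$ pairs share a point of $\UUU$ that lies in none of the other $n-2$ objects.
\end{definition}

\begin{lemma}[After~\cite{ChanH12,BCM26}]\label{lem:DIS}
If $\SSS$ is given as a union of $c'$ classes, each of 2-shallow cell complexity at most $cn$, then DIS on $\SSS$ has a deterministic LP-relative $c'(8c+1)$-approximation algorithm.
\end{lemma}

This is known up to the constant factor. Appendix~\ref{app:DIS} contains a short proof.

\section{Batched Greedy Algorithm for Max Coverage}\label{sec:main}

We now state the problem formally and give the reduction.

\begin{definition}
The \emph{weighted max coverage} problem, with the budget scaled to $1$, is to find $R\subseteq S$ with $w(R)\le 1$ that covers the most points of $P$. We denote its optimum by $\OPT$. Its LP value is
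\[
\OPTLP=\max\{\cov_P(x):\ x\in[0,1]^S,\ w(x)\le 1\}.
\]
Let $v_{\max}=\max_{s\in S}|s\cap P|$. In the \emph{unweighted} case, all weights equal $1/k$ for an integer $k$.
\end{definition}

The following is \cite[Theorem~3.2]{BCM26}, with $1/(40C)$ in place of $\Omega(1/C^2)$.

\begin{theorem}\label{thm:main}
If DIS on $\SSS$ has an LP-relative $C$-approximation algorithm, then for every instance of weighted max coverage on $\SSS$ we can compute, in polynomial time, a feasible solution covering at least
\[
\left(1-\frac1e+\frac1{40C}\right)\OPTLP-v_{\max}
\]
points. In the unweighted case, the bound holds without the term $v_{\max}$.
\end{theorem}

\begin{proof}
Let $\delta=1/(10C)\le 1/10$, and let $x^*$ attain $\OPTLP$.

\paragraph{Algorithm.}
We grow a set $R$, initially empty, in rounds. At the start of each round, let $U$ be the set of points of $P$ not covered by $R$, and let $t=\OPTLP-|P\setminus U|$ be the \emph{deficit}. While $w(R)<1$ and $t>0$, do the following:
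\begin{enumerate}
\item If some $s\in S$ has $|s\cap U|\ge(1+\delta)t\,w_s$, add this {\bf single object} to $R$ and end the round.
\item Otherwise, set $\lambda=(1-\delta)t$, and find $x\in[0,1]^S$ maximizing $\cov_U(x)-\lambda w(x)$. (This is a linear program, with no budget constraint.)
\item Run the DIS algorithm on the objects $T=\{s\in S:x_s>0\}$ and the points $Q=\{p\in U:z_p(x)\le1\}$. Add the resulting {\bf batch} $I$ to $R$, one object at a time, stopping early if $w(R)\ge 1$.
\end{enumerate}
After the loop, discard the last object added if $w(R)>1$. Return $R$.

\paragraph{Intuition.}
Ordinary greedy covers at least $t$ new points per unit of weight. This guarantee falls as $t$ falls, which is why spending weight $b$ may only shrink the deficit by the factor $e^{-b}$. A batch keeps its initial rate throughout, and so achieves a factor of about $1-b\approx e^{-b-b^2/2}$. For $b=\Omega(1/C)$, the term $b^2/2$ outweighs the loss from starting at the slightly lower rate $(1-\delta)t$.

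\paragraph{Analysis of a batch (lines 2--3).}
We show that
\begin{equation}\label{eq:batch}
w(I)\ge \frac1{2C}=5\delta,\qquad\text{and every $J\subseteq I$ covers at least $\lambda w(J)$ points of $U$.}
\end{equation}

Each point outside $U$ contributes at most $1$ to $\cov_P(x^*)$, so $\cov_U(x^*)\ge t$. Hence
\[
\delta t\ \le\ \cov_U(x^*)-\lambda w(x^*)\ \le\ \cov_U(x)-\lambda w(x)\ \le\ \sum_{s\in S}\bigl(|s\cap U|-\lambda w_s\bigr)x_s\ \le\ 2\delta t\,w(x),
\]
where the last step holds because the test in line~1 failed. Thus $w(x)\ge1/2$. By the definition of $Q$, the vector $(x_s)_{s\in T}$ is feasible for the DIS LP on $T$ and $Q$. Therefore $w(I)\ge 1/(2C)$.

Next, take any $s\in T$ and decrease $x_s$ by a sufficiently small $\eps>0$. Points with $z_p(x)>1$ still contribute $1$, so $\cov_U(x)$ drops by exactly $\eps|s\cap Q|$, while $\lambda w(x)$ drops by $\eps\lambda w_s$. Since $x$ is optimal, $|s\cap Q|\ge\lambda w_s$. The sets $s\cap Q$ for $s\in I$ are disjoint subsets of $U$, and \eqref{eq:batch} follows.

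\paragraph{Analysis of running time and feasibility.}
Every round adds at least one object, and each added object contains a point of $U$ and is therefore new. So there are at most $|S|$ rounds, each taking polynomial time. Objects are added only while $w(R)<1$, so the output is feasible, and the discarded object costs at most $v_{\max}$ points. In the unweighted case, $w(R)$ grows in steps of $1/k$ and never exceeds $1$, so nothing is discarded.

\paragraph{Analysis of approximation factor.}
Suppose a round adds weight $b$ and changes the deficit from $t$ to $t'$. We claim that
\begin{equation}\label{eq:round}
t'\ \le\ e^{-(1+\delta)b}\,t,
\end{equation}
except for an extra factor of at most $e^{\delta/4}$ in the last round. For a single object this is immediate from $t'\le(1-(1+\delta)b)t$. For a batch, we use \eqref{eq:batch}, the inequality $1-u\le e^{-u-u^2/2}$ for $u\ge0$, and $(1-\delta)^2/2\ge 2/5$:
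\[
t'\ \le\ \bigl(1-(1-\delta)b\bigr)\,t\ \le\ e^{-(1-\delta)b-\frac25b^2}\,t\ =\ e^{\frac25b(5\delta-b)}\cdot e^{-(1+\delta)b}\,t.
\]
If the whole batch is added, then $b\ge5\delta$ and the first factor is at most $1$. If not, this is the last round, and $\frac25b(5\delta-b)\le\frac52\delta^2\le\delta/4$. This proves the claim.

When the loop ends, either the deficit is nonpositive or the weights $b$ sum to at least $1$. Multiplying \eqref{eq:round} over all rounds in the latter case, we see that the deficit is always at most
\[
e^{-(1+\delta)+\delta/4}\,\OPTLP\ \le\ \left(\frac1e-\frac\delta4\right)\OPTLP\ =\ \left(\frac1e-\frac1{40C}\right)\OPTLP.
\]
(By convexity, it suffices to check this inequality at $\delta=0$ and at $\delta=1/10$, where $e^{-1.075}<0.342<1/e-0.025$.) The output covers at least $\OPTLP$ minus this deficit, less the cost of the discarded object.
\end{proof}

As in~\cite{BCM26}, the additive term is removed by the partial enumeration technique of Khuller, Moss, and Naor~\cite{KhullerMN99}, at the cost of comparing with $\OPT$ in place of $\OPTLP$.

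\begin{corollary}\label{cor:weighted}
Under the hypothesis of Theorem~\ref{thm:main}, weighted max coverage on $\SSS$ has a polynomial-time algorithm with approximation factor $\gamma=1-1/e+1/(40C)$.
\end{corollary}
\begin{proof}
Solutions with at most three objects can be enumerated. If an optimal solution has more, order its objects so that each covers as many new points as possible. Guess the set $K$ of the first three, by trying all triples of weight less than $1$, and let $A\subseteq P$ be the set they cover. The numbers of new points are nonincreasing along the order, so every other object of the optimal solution contains at most $|A|/3$ points of $P\setminus A$.

Apply Theorem~\ref{thm:main} with budget $1-w(K)$ to the points $P\setminus A$ and to the objects containing at most $|A|/3$ of them. Together with $K$, the result covers at least
$|A|+\gamma(\OPT-|A|)-|A|/3\ge\gamma\,\OPT$
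points, because $\gamma<2/3$.
\end{proof}

Substituting Lemma~\ref{lem:DIS} gives the geometric form of the result.

\begin{corollary}\label{cor:geom}
If $\SSS$ is given as a union of $c'$ classes, each of 2-shallow cell complexity at most $cn$, then weighted max coverage on $\SSS$ has a deterministic polynomial-time algorithm with approximation factor
\[
1-\frac1e+\frac{1}{40\,c'(8c+1)}.
\]
In the unweighted case, the factor holds relative to $\OPTLP$.
\end{corollary}

The applications in \cite[Section~3]{BCM26}, including those to max hitting set and max dominating set, use geometry only to verify this hypothesis, so they all carry over. For an explicit example, Raman and Ray~\cite{RamanR18} proved that every finite family of non-piercing regions in the plane, and in particular of pseudodisks, is the vertex set of a planar graph in which the regions containing any given point induce a connected subgraph. Every pair counted by the 2-shallow cell complexity is an edge of this graph. So we may take $c=3$ and $c'=1$, and the factor for weighted pseudodisks is $1-1/e+1/1000$.

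\paragraph{Remarks.}
We note three further points of comparison with~\cite{BCM26}.
\begin{itemize}
\item An independent set of weight $\Theta(1/C)$ gains $\Theta(1/C^2)$ in both analyses. The original algorithm collects this gain once. Lines 2--3 work for any set $U$ of uncovered points, so our loop keeps gaining until the budget is spent. This explains the better dependence on $C$.
\item The original algorithm solves the coverage LP and calls the DIS algorithm at most once. Ours solves the coverage LP and then uses up to $\lceil 2C\rceil$ batches, each requiring one more LP and one DIS call.
\item Both reductions pass the input weights to the DIS algorithm unchanged. In the unweighted case, an algorithm for unweighted DIS therefore suffices.
\end{itemize}

\section*{AI Disclosure Statement}

The proofs and the text of this paper were produced by Claude, an AI model.

\appendix

\section{Rounding the Discrete Independent Set LP (Proof of Lemma~\ref{lem:DIS})}\label{app:DIS}

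The argument combines two known steps. The first is Chan and Har-Peled's use of Clarkson--Shor sampling~\cite{ChanH12,ClarksonS89}, adapted to shallow cell complexity as in~\cite{BCM26}. The second is the fractional local ratio technique of Bar-Yehuda et al.~\cite{BarYehudaHNSS06}.

Solve the DIS LP, and keep only the class that carries the largest share of its value. This loses a factor of at most $c'$. It remains to show that, for a set $S$ within one class, any positive weights $w$, and any feasible LP solution $y$, we can find an independent set $I$ with $w(I)\ge w(y)/(8c+1)$. We use induction on $|S|$; the case $S=\emptyset$ is trivial.

\paragraph{Finding an object with a light neighborhood.}
Let $E$ be the set of unordered pairs of objects that share a point of $P$, and let $N[s]$ consist of $s$ and its neighbors in the graph $(S,E)$. Sample each object $r$ independently with probability $y_r/2$. For $\{r,s\}\in E$, fix a common point $p\in P$. The probability that $r$ and $s$ are sampled and no other object containing $p$ is sampled is at least $\frac14y_ry_s(1-z_p(y)/2)\ge y_ry_s/8$. The number of pairs for which this happens is at most $c$ times the size of the sample. Taking expectations gives $\sum_{\{r,s\}\in E}y_ry_s\le 4c\sum_s y_s$, and so
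\[
\sum_{s\in S}y_s\sum_{r\in N[s]}y_r\ =\ \sum_{s\in S}y_s^2+2\sum_{\{r,s\}\in E}y_ry_s\ \le\ (8c+1)\sum_{s\in S}y_s.
\]
Hence some $s$ satisfies $\sum_{r\in N[s]}y_r\le 8c+1$ (if $y=0$, every $s$ does). We find it by checking all objects.

\paragraph{Recursion.}
Let $w'_r=w_r-w_s$ for $r\in N[s]$, and $w'_r=w_r$ for all other $r$. Recurse on the objects with $w'_r>0$, which do not include $s$. The omitted objects contribute nonpositive terms to $w'(y)$, so we obtain an independent set $I'$ with
\[
w'(I')\ \ge\ \frac{w'(y)}{8c+1}\ \ge\ \frac{w(y)}{8c+1}-w_s.
\]
Let $I=I'$ if $I'$ meets $N[s]$, and $I=I'\cup\{s\}$ otherwise. Then $I$ is independent and meets $N[s]$. Since $w'_s=0$, we have $w(I)=w'(I')+w_s\,|I\cap N[s]|\ge w(y)/(8c+1)$. \qed

\end{document}
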